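\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{\mathcal{D}^{s,2}(\R^N)}

\title[Local multiplicity via truncated powers]{An elementary proof of local multiplicity for fractional equations with Hardy potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fractional Schr\"odinger equations, radial solutions, Hardy potential}
\subjclass{35A02, 35R11, 35J75}

\begin{document}

\begin{abstract}
Mainini, Ognibene and Volzone showed that a linear fractional Schr\"odinger equation with a Hardy term can have a non-trivial radial solution whose leading coefficient at the origin is zero. We give a short, self-contained proof of their theorem, based on one power series, the intermediate value theorem and a linear system of five equations. The solution is an exact power of $|x|$ in the unit ball, and the potential is of class $C^2$ in the closed ball.
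\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Setting}

Fix an integer $N\geq 1$ and $0<s<\min\{1,N/2\}$. We write $B_r$ for the open ball of radius $r$ centered at $0\in\R^N$, and we use the same letter for a radial function and for its profile. When $N=1$, the sphere $\Sph^0=\{\pm1\}$ carries the counting measure.

If $u\colon\R^N\to\R$ is bounded, measurable and of class $C^2$ near $x$, its fractional Laplacian at $x$ is
\begin{equation}\label{eq:def}
\begin{aligned}
(-\Delta)^su(x)&=C_{N,s}\,\mathrm{p.v.}\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\dd y\\
&=\frac{C_{N,s}}{2}\int_{\R^N}\frac{2u(x)-u(x+z)-u(x-z)}{|z|^{N+2s}}\dd z,
\end{aligned}
\end{equation}
where $C_{N,s}:=2^{2s}\pi^{-N/2}\Gamma(\frac{N+2s}{2})/|\Gamma(-s)|$. The energy space $\Ds$ is obtained by completing $C_c^\infty(\R^N)$ under the inner product
\[
(u,v)_{\Ds}:=\frac{C_{N,s}}{2}\int_{\R^{2N}}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\dd x\dd y.
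\]
It contains $H^1(\R^N)$, and hence all Lipschitz functions with compact support. Throughout, $\lambda$ is a real number below the sharp constant of the fractional Hardy inequality:
\[
\lambda<\Lambda_{N,s}:=2^{2s}\,\frac{\Gamma(\frac{N+2s}{4})^2}{\Gamma(\frac{N-2s}{4})^2}.
\]

\subsection{Main result}

The equation under study is
\begin{equation}\label{eq:main}
(-\Delta)^su-\frac{\lambda}{|x|^{2s}}u=Vu\quad\text{in }B_1.
\end{equation}
A \emph{radial weak solution} is a radial function $u\in\Ds$ such that
\begin{equation}\label{eq:weak}
(u,\varphi)_{\Ds}=\int_{B_1}\Big(\frac{\lambda}{|x|^{2s}}+V\Big)u\varphi\dd x\quad\text{for all }\varphi\in C_c^\infty(B_1).
\end{equation}
The potential $V$ is required to be of lower order than the Hardy term, in the sense that
\begin{equation}\label{eq:G}\tag{G}
|V(x)|+|x\cdot\nabla V(x)|=O(|x|^{-2s+\eps})\quad\text{as }x\to0,\text{ for some }\eps>0.
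\end{equation}
The reference rate for solutions at the origin is then $|x|^{\gamma_\lambda}$, where
\begin{equation}\label{eq:gamma}
\gamma_\lambda:=-\frac{N-2s}{2}+\sqrt{\Big(\frac{N-2s}{2}\Big)^2+\mu_1^s(\lambda)}
\end{equation}
and $\mu_1^s(\lambda)>-(\frac{N-2s}{2})^2$ is the first eigenvalue of the spherical problem of Fall and Felli \cite{FF}, namely
\begin{equation}\label{eq:mu}
\mu_1^s(\lambda):=\min_{\phi\not\equiv0}\frac{\displaystyle\int_{\Sph^N_+}\theta_{N+1}^{1-2s}|\nabla_{\Sph^N}\phi|^2\dd S-\kappa_s\lambda\int_{\partial\Sph^N_+}\phi^2\dd\theta'}{\displaystyle\int_{\Sph^N_+}\theta_{N+1}^{1-2s}\phi^2\dd S},\qquad \kappa_s:=\frac{\Gamma(1-s)}{2^{2s-1}\Gamma(s)}.
\end{equation}
Here $\Sph^N_+:=\{(\theta',\theta_{N+1})\in\Sph^N\colon\theta_{N+1}>0\}$, and $\phi$ is admissible if $\phi$ and $\nabla_{\Sph^N}\phi$ are square integrable on $\Sph^N_+$ with weight $\theta_{N+1}^{1-2s}$.

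Our purpose is to prove the theorem of Mainini, Ognibene and Volzone \cite[Theorem 1.1]{MOV} by elementary means, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
For every $\lambda<\Lambda_{N,s}$ there are a radial potential $V\in C^2(\overline{B_1})$, positive in $B_1\setminus\{0\}$, and a radial weak solution $u$ of \eqref{eq:main} with the following properties.
\begin{itemize}
\item[(i)] For some $\beta\in(2+2s,4+2s)$ one has $u(x)=|x|^\beta$ in $B_1$, and
\begin{equation}\label{eq:limit}
\lim_{x\to0}|x|^{-\gamma_\lambda}u(x)=0.
\end{equation}
\item[(ii)] For some $R>1$ one has $u\equiv0$ in $\R^N\setminus B_R$, while the zero set of $u$ in $B_R$ consists of the origin and at most finitely many spheres. In particular, $u$ vanishes identically on no non-empty open subset of $B_R$.
\end{itemize}
\end{theorem}

In \cite[Theorem 1.1]{MOV}, an exponent $q>1$ is given, and the potential is asserted to satisfy \eqref{eq:G} and to lie in $C^{1,\alpha}_{\mathrm{loc}}(B_1\setminus\{0\})\cap L^q(B_1)$ for some $\alpha\in(0,1)$. A potential in $C^2(\overline{B_1})$ has these properties for all $q$ and $\alpha$ at once, with $\eps=2s$. Since $u(0)=0$, the case $\lambda=0$ also gives \cite[Theorem 1.2]{MOV}, where $V\in C^1(B_1)$ was obtained for $N<6s$, and a H\"older continuous $V$ for $N\geq6s$.

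The interest of the result comes from the uniqueness theorems that surround it. For $s=1$, a radial solution satisfying the analogue of \eqref{eq:limit} is trivial, see \cite[Section 3.1]{MOV}. For $s<1$ and $\lambda=0$, Frank, Lenzmann and Silvestre \cite{FLS} reached the same conclusion for bounded solutions in the whole space that vanish at infinity, when $V$ is radially non-increasing and sufficiently regular.

The proof in \cite{MOV} goes through a semilinear Dirichlet problem. Lusternik--Schnirelman theory supplies two radial solutions of that problem. Their behavior at the origin is read from the asymptotic theorem of \cite{FF}, which rests on an Almgren monotonicity formula. One of them is then rescaled so that the leading terms cancel, and the unique continuation theorem of \cite{GSU} shows that the difference is non-trivial. None of these tools is used here. From \cite{FF,MOV} we take only the definition of $\gamma_\lambda$, which is needed to state the result.

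Our approach is to choose the solution first and to let the equation define the potential. In Section \ref{sec:powers} we show that a compactly supported radial function equal to $|x|^\beta$ near the origin has fractional Laplacian
\[
A(\beta)|x|^{\beta-2s}+\text{a power series in }|x|^2
\]
for small $|x|$. The coefficient $A$ takes every real value between two consecutive poles, so the first term can be made to cancel the Hardy term. The coefficients of the series are governed by moments of the function away from the origin, and we can prescribe finitely many of them at will. Section \ref{sec:gamma} contains the bound $\gamma_\lambda\leq2s$, and the proof is completed in Section \ref{sec:proof}.

The ingredients have precedents. Spherical averages of the kernel were used to study radial functions by Ferrari and Verbitsky \cite{FV}. Dyda, Kuznetsov and Kwa\'snicki \cite{DKK} computed the fractional Laplacian of $|x|^\beta(1-|x|^2)_+^\sigma$ as a Meijer G-function, and expansion \eqref{eq:expansion} below is an elementary relative of their formula. The equation $A(\beta)=\lambda$ is the indicial equation of the fractional Hardy operator, whose infinitely many roots were studied by Ao, Chan, DelaTorre, Fontelos, Gonz\'alez and Wei \cite{A1,A2}. The idea of prescribing derivatives at a point by means of far-away values is that of Dipierro, Savin and Valdinoci \cite{DSV}. Krylov's variant of their theorem \cite{K} uses data in an annulus and iterated Laplacians of the kernel, as we do.

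\section{The fractional Laplacian of a truncated power}\label{sec:powers}

We fix a unit vector $e\in\R^N$ and begin with the spherical average of the kernel.

\begin{lemma}\label{lemma:kernel}
There are numbers $k_j>0$ such that
\[
K(x):=C_{N,s}\int_{\Sph^{N-1}}\frac{\dd S(\omega)}{|x-\omega|^{N+2s}}=\sum_{j=0}^\infty k_j|x|^{2j}\quad\text{for all }x\in B_1.
\]
\end{lemma}

\begin{proof}
For real $t$ we have $|te-\omega|^2=(1-t\zeta)(1-t\bar\zeta)$, where $\zeta\in\mathbb{C}$ satisfies $|\zeta|=1$ and $\operatorname{Re}\zeta=e\cdot\omega$. For complex $t$, both factors have real part at least $1-|t|$. Hence the even function $t\mapsto K(te)$ extends holomorphically to the unit disc. As $K$ is radial, this gives the expansion.

To find the signs, we use the identity $\Delta|x|^p=p(p+N-2)|x|^{p-2}$, whose coefficient is positive both for $p<-N$ and for $p\geq2$. The first case, applied under the integral sign, gives $\Delta^jK(0)>0$. The second, applied to the series, shows that $\Delta^jK(0)$ is a positive multiple of $k_j$.
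\end{proof}

From now on we set
\[
I:=(2+2s,4+2s),\qquad d_j=d_j(\beta):=\beta-2s-2j.
\]
For $\beta\in I$, no $d_j$ vanishes and $|x|^\beta\in C^2(\R^N)$.

\begin{proposition}\label{prop:expansion}
There is a surjective function $A\colon I\to\R$ with the following property. Let $\beta\in I$, and let $w$ be a continuous radial function such that $w(x)=|x|^\beta$ in $B_1$ and $w\equiv0$ outside $B_2$. Then, for $0<|x|<1/2$,
\begin{equation}\label{eq:expansion}
(-\Delta)^sw(x)=A(\beta)|x|^{\beta-2s}-\sum_{j=0}^\infty k_jm_j|x|^{2j},
\end{equation}
where $(m_j)$ is the bounded sequence
\begin{equation}\label{eq:moments}
m_j:=\frac{1}{d_j}+\int_1^2w(\rho)\rho^{-1-2s-2j}\dd\rho.
\end{equation}
\end{proposition}

\begin{proof}
Let $v_\beta(y):=|y|^\beta\mathbf{1}_{B_2}(y)$ and $a(\beta):=(-\Delta)^sv_\beta(e)$. We have
\[
|2v_\beta(e)-v_\beta(e+z)-v_\beta(e-z)|\leq c\min\{|z|^2,1\}
\]
with $c$ independent of $\beta\in\overline I$. By \eqref{eq:def} and dominated convergence, $a$ is continuous on $\overline I$.

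By symmetry, it suffices to prove \eqref{eq:expansion} at $x=re$, with $0<r<1/2$. We split
\[
w(y)=r^\beta v_\beta(y/r)+w(y)\mathbf{1}_{\{|y|\geq2r\}}.
\]
Scaling for the first term and polar coordinates for the second give
\[
(-\Delta)^sw(re)=a(\beta)r^{\beta-2s}-\int_{2r}^2w(\rho)\,K\Big(\frac{re}{\rho}\Big)\rho^{-1-2s}\dd\rho.
\]
Since $r/\rho\leq1/2$, the series for $K$ converges uniformly and can be integrated term by term. Using $w(\rho)=\rho^\beta$ on $(2r,1)$, we find
\[
r^{2j}\int_{2r}^2w(\rho)\rho^{-1-2s-2j}\dd\rho=r^{2j}\Big(m_j-\frac{(2r)^{d_j}}{d_j}\Big)=m_jr^{2j}-\frac{2^{d_j}}{d_j}\,r^{\beta-2s}.
\]
This proves \eqref{eq:expansion} with
\[
A(\beta):=a(\beta)+\sum_{j=0}^\infty k_j\frac{2^{d_j}}{d_j},
\]
which does not depend on $w$.

It remains to check that $A$ is onto. For $j\notin\{1,2\}$ and $\beta\in\overline I$ we have $|d_j|\geq2$, so the $j$-th term has modulus at most $8k_j4^{-j}$. This is summable by Lemma \ref{lemma:kernel}. Therefore $A$ differs from
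\[
\frac{k_12^{d_1}}{\beta-(2+2s)}+\frac{k_22^{d_2}}{\beta-(4+2s)}
\]
by a function that is continuous on $\overline I$. Since $k_1,k_2>0$, the continuous function $A$ tends to $+\infty$ at the left endpoint of $I$ and to $-\infty$ at the right one. Hence $A(I)=\R$.
\end{proof}

\begin{remark}
For $s=1$, formula \eqref{eq:expansion} is replaced by $-\Delta w=-\beta(\beta+N-2)|x|^{\beta-2}$. The coefficient has no poles and the power series is absent, so the construction below has no local counterpart.
\end{remark}

\section{An upper bound for the exponent at the origin}\label{sec:gamma}

All we need to know about $\gamma_\lambda$ follows from one test function in \eqref{eq:mu}. It is the restriction to $\Sph^N_+$ of the familiar solution $t^{2s}$ of the Caffarelli--Silvestre extension equation \cite{CS}.

\begin{lemma}\label{lemma:gamma}
For every $\lambda<\Lambda_{N,s}$ we have $\gamma_\lambda\leq2s$.
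\end{lemma}

\begin{proof}
Write $\theta=(\omega\cos\tau,\sin\tau)$ with $\omega\in\Sph^{N-1}$ and $0<\tau<\pi/2$, so that $\mathrm{d}S(\theta)=\cos^{N-1}\tau\dd\tau\dd S(\omega)$. The function $\phi:=\sin^{2s}\tau$ vanishes on $\partial\Sph^N_+$. Up to the factor $|\Sph^{N-1}|$, its weighted Dirichlet integral is
\[
4s^2\int_0^{\pi/2}\sin^{2s-1}\tau\,\cos^{N+1}\tau\dd\tau=2sN\int_0^{\pi/2}\sin^{2s+1}\tau\,\cos^{N-1}\tau\dd\tau<\infty,
\]
where we integrated by parts. Up to the same factor, the last integral is the denominator in \eqref{eq:mu}. Thus $\phi$ is admissible and $\mu_1^s(\lambda)\leq2sN$. The claim follows from \eqref{eq:gamma}, because $(\frac{N-2s}{2})^2+2sN=(\frac{N+2s}{2})^2$.
\end{proof}

\section{Non-uniqueness}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:expansion}, we can fix $\beta\in I$ with $A(\beta)=\lambda$. Given $c_0,\dots,c_4\in\R$, consider the Lipschitz radial function with profile
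\[
w(\rho):=\begin{cases}
\rho^\beta&\text{if }0\leq\rho\leq1,\\[2pt]
(2-\rho)+(2-\rho)(\rho-1)\sum_{i=0}^4c_i\rho^{-2i}&\text{if }1\leq\rho\leq2,\\[2pt]
0&\text{if }\rho\geq2.
\end{cases}
\]
By \eqref{eq:moments}, the map $(c_0,\dots,c_4)\mapsto(m_0,\dots,m_4)$ is affine, and its linear part has entries
\[
\int_1^2\rho^{-2i}\rho^{-2j}\,(2-\rho)(\rho-1)\rho^{-1-2s}\dd\rho,\qquad 0\leq i,j\leq4.
\]
This is the Gram matrix of the linearly independent functions $1,\rho^{-2},\dots,\rho^{-8}$ with respect to a positive weight, so it is invertible. We may therefore choose the $c_i$ so that
\[
m_0=m_1=m_2=m_3=0,\qquad m_4=-1.
\]
For $0<|x|<1/2$, formula \eqref{eq:expansion} now reads
\begin{equation}\label{eq:w}
(-\Delta)^sw-\frac{\lambda}{|x|^{2s}}w=|x|^8H(|x|^2)=Ww,\qquad W(x):=|x|^{8-\beta}H(|x|^2),
\end{equation}
where $H(t):=-\sum_{j\geq4}k_jm_jt^{j-4}$ is analytic in $(-1,1)$ and $H(0)=k_4>0$. Since $8-\beta>4-2s>2$, we have $W\in C^2(B_1)$. Pick $\delta\in(0,1/2)$ such that $H>0$ on $[0,\delta^2]$, and define
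\[
u(x):=\delta^{-\beta}w(\delta x),\qquad V(x):=\delta^{2s}W(\delta x),\qquad R:=2/\delta.
\]
Then $V\in C^2(\overline{B_1})$ is radial and positive in $B_1\setminus\{0\}$. By \eqref{eq:w} and scaling, $u$ satisfies \eqref{eq:main} at every point of $B_1\setminus\{0\}$.

Next we verify the weak formulation. The function $u$ is radial, Lipschitz and compactly supported, so $u\in\Ds$. For $\varphi\in C_c^\infty(B_1)$ and $\eta>0$, the symmetry of the kernel gives
\begin{multline*}
\int_{\{|x-y|>\eta\}}\frac{(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{N+2s}}\dd x\dd y\\
=\int_{B_1}\varphi(x)\int_{\{|z|>\eta\}}\frac{2u(x)-u(x+z)-u(x-z)}{|z|^{N+2s}}\dd z\dd x.
\end{multline*}
Since $u$ is bounded and equals the $C^2$ function $|x|^\beta$ on $\overline{B_2}$, the last numerator is $O(\min\{|z|^2,1\})$, uniformly for $x\in B_1$. Letting $\eta\to0$, we obtain $(u,\varphi)_{\Ds}=\int_{B_1}\varphi\,(-\Delta)^su\dd x$ by dominated convergence, and \eqref{eq:weak} follows.

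Finally, $u(x)=|x|^\beta$ in $B_1$, and $\beta>2s\geq\gamma_\lambda$ by Lemma \ref{lemma:gamma}. This proves (i). The profile of $w$ is positive on $(0,1]$ and zero on $[2,\infty)$. On $[1,2]$ it is a rational function with $w(1)=1$, so it has finitely many zeros there. This proves (ii).
\end{proof}

\end{document}
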